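\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\title{\bf Growth rates of the superradiant instability in Kerr-AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superradiant instability of Kerr-AdS is studied at large azimuthal number, with emphasis on how fast it proceeds. For gravitational and scalar perturbations of any non-extremal black hole, the exponentially small imaginary part of the long-lived frequencies is determined, prefactor included. The relative error tends to zero uniformly across the onset of superradiance and across the Hawking-Reall bound $\Omega_HL=1$, and the black hole need be neither small nor slowly rotating. For a scalar field with $\mu^2\geq0$, these modes are then shown to include the fastest growing one as $\Omega_HL$ decreases to $1$. This fixes the growth rate of the instability up to a constant factor, and shows that it vanishes like $\exp[-2\sigma h/(\Omega_HL-1)]$ to leading exponential order, with explicit $\sigma$ and $h$. For gravitational perturbations the corresponding lower bound is obtained.
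\end{abstract}

\tableofcontents

\section{Structural overview}
Section \ref{sec:intro} explains why the rates of the high modes matter for the endpoint of the instability, reviews what is known about them, and introduces the background. Section \ref{sec:modes} sets up the perturbation equations, states the formula for the frequencies as Theorem \ref{thm:1}, and proves it by treating a near-horizon region, a far region and their matching in turn. Section \ref{sec:rate} draws the consequences for superradiance, the main one being Theorem \ref{thm:2} on the fastest mode near the Hawking-Reall bound. The conclusion separates what has been proved from what remains open.

\section{Introduction}\label{sec:intro}
\subsection{Motivation}
A Kerr-AdS black hole whose horizon rotates faster than the Hawking-Reall bound $\Omega_HL=1$ \cite{HR} is unstable \cite{GHIW}. The review \cite{Gan}, following \cite{DSW,NSW}, describes the difficulty in finding an endpoint. Every mode that saturates leaves modes of higher azimuthal number $m$ unstable, so the system may evolve towards ever smaller scales. Non-linear simulations have since followed the first stages of this cascade \cite{CL,Ch}. In \cite{Kim} it was proposed to approach a `grey galaxy', a black hole with $\Omega_HL=1$ inside a distant disc of radiation. The emission time into a high mode is there taken to be exponential in its angular momentum. The pace of the evolution thus depends on the growth rates at large $m$, for black holes of finite size that come arbitrarily close to the bound.

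The available results do not cover this regime. Analytical formulae for the rates rest on matched expansions for small black holes \cite{CD,UYF,CDHLS,Chu}, and larger ones have been treated numerically at low $m$ \cite{CDHLS}. On the rigorous side, Dold \cite{Dold} constructed growing scalar modes by perturbing stationary ones, without determining their rates. For gravitational perturbations, Graf and Holzegel \cite{GH} proved that real modes must have $\omega=m\Omega_H$, and Graf \cite{Graf} proved that such modes exist on black holes accumulating at the bound as $m\to\infty$. The closest work at large angular momentum concerns damped modes. Festuccia and Liu \cite{FL} gave a WKB estimate of their lifetimes in Schwarzschild-AdS, which was tested in \cite{BCP}. Exponentially accurate scalar quasimodes and exponential upper bounds on the damping were established in \cite{Gannot1,HS,Gannot2}, and \cite{Gannot1} also expands the real parts in the static case.

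Here we obtain the asymptotics of the rates themselves, with an error bound. The main obstacle is that the turning point of the radial equation runs into the horizon exactly at $\Omega_HL=1$, where the usual tunnelling calculation breaks down. We avoid both points by going round them in the complex plane and reading off the ingoing solution from the monodromy. The use of monodromy for black hole modes is due to \cite{MN}, see also \cite{Castro}, and our error estimates follow the method of \cite{Olver}. In the present problem the monodromy isolates the superradiant factor exactly, so that the sign and the size of an exponentially small rate can be controlled together.

\subsection{The Kerr-AdS spacetime}
We set $L=1$ and use the Boyer-Lindquist coordinates of \cite{Gan}, in the frame that does not rotate at infinity. Let
\[
\Delta_r=(r^2+a^2)(1+r^2)-2Mr,\qquad \Xi=1-a^2,\qquad 0\leq a<1 .
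\]
The horizon radius $r_+>0$ is the largest root of $\Delta_r$, and it is assumed to be simple. The surface gravity, the angular velocity and the excess over the bound are
\begin{equation}
\kappa=\frac{\Delta_r'(r_+)}{2(r_+^2+a^2)},\qquad
\Omega_H=\frac{a(1+r_+^2)}{r_+^2+a^2},\qquad
\delta=\Omega_H-1=\frac{(1-a)(a-r_+^2)}{r_+^2+a^2}.
\end{equation}
The black holes on the bound have $a=r_+^2$ with $0<r_+<1$, and none of them is extremal.

It is convenient to work with $y=1/r$, so that infinity is at $y=0$ and the horizon at $y_+=1/r_+$. Define $r_0=1/y_0=2M/(1+a)^2$ and
\[
p=y^4\Delta_r=(1+a^2y^2)(1+y^2)-2My^3,\qquad k_0=(1-a)(1-ay^2),\qquad q=\Xi y\sqrt{1-y/y_0}.
\]
Direct expansion gives
\begin{equation}\label{eq:pyth}
k_0^2+q^2=(1-a)^2p,\qquad k_0(y_+)=-\delta(1+a^2y_+^2),\qquad p'(y_+)=-2\kappa(1+a^2y_+^2).
\end{equation}
In particular $q^2(y_+)\leq0$, so $y_0\leq y_+$, with equality precisely on the bound.

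Let $\cC$ be a contour that leaves $y=0$ along the positive axis with $q>0$, passes once anticlockwise round $y_0$ and $y_+$, encloses no other zero of $p$, and returns to $0$. Two constants will appear in the frequencies:
\begin{equation}\label{eq:sigma}
\sigma=\frac12\int_\cC\frac{q}{p}\,dy,\qquad
\beta=\int_\cC\frac{y\,[1+a^2y^2-(1+a)y/y_0]}{p\sqrt{1-y/y_0}}\,dy .
\end{equation}
The sign of $q$ changes along $\cC$, so both constants are real and are the same for the clockwise contour. They are smooth in $(r_+,a)$, also on the bound. They are elementary, since the integrands are rational in $\sqrt{1-y/y_0}$.

When $\cC$ is collapsed onto the axis, the two passages through $(0,y_0)$ add and those through $(y_0,y_+)$ cancel. The residue at $y_+$, where $q=i|k_0|$, follows from \eqref{eq:pyth}. Hence
\begin{equation}\label{eq:sigma0}
\sigma=\sigma_0+\frac{\pi|\delta|}{2\kappa},\qquad
\sigma_0=\Xi\int_{r_0}^\infty\frac{\sqrt{r(r-r_0)}}{\Delta_r}\,dr>0 .
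\end{equation}

\section{Calculating quasinormal and superradiant modes at large $m$}\label{sec:modes}
\subsection{The Teukolsky equations and their boundary conditions}
We consider modes $e^{-i\omega t+im\varphi}R(r)S(u)$, with $u=\cos\theta$, of two kinds. A scalar field has $s=0$ and mass $\mu^2=\nu^2-9/4$, with $\nu>0$. Gravitational perturbations obey the Teukolsky equations with $s=\pm2$, and for them we put $\nu=1/2$ and $\mu^2=-2$.

The separated equations are given in \cite{Gan,GH,Dold}. In terms of $f=r\Delta_r^{s/2}R$ and $x=\int_0^ydy/p$, the radial one reads
\begin{gather}
f_{xx}=Vf,\qquad V=\lambda p-k^2-is(kp'-2k'p)+pv,\label{eq:rad}\\
k=\omega(1+a^2y^2)-am(1+y^2),\qquad
v=\frac{\nu^2-\frac14}{y^2}+2(1+2s^2)(My-a^2y^2)+\frac{s^2p'^2}{4p},\notag
\end{gather}
where primes denote $d/dy$. The separation constant $\lambda$, which is $\hat\lambda-|s|(1+a^2)$ in the notation of \cite{Gan}, is an eigenvalue of
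\begin{gather}
\cA=-\partial_uD\,\partial_u+\frac{H^2+2s\Xi u\,[m(1-a^2u^2)+a\omega(1-u^2)]+s^2\Xi^2u^2}{D}+\mu^2a^2u^2,\label{eq:ang}\\
D=(1-u^2)(1-a^2u^2),\qquad H=a\omega(1-u^2)-m(1-a^2u^2),\notag
\end{gather}
with regularity at $u=\pm1$. The reflection $u\to-u$ shows that the spectrum is even in $s$.

At the horizon the exponents of \eqref{eq:rad} are $\pm(s+i\xi)/2$, where $\xi=(\omega-m\Omega_H)/\kappa$. A solution is called ingoing if
\begin{equation}\label{eq:in}
f=(y_+-y)^{-(s+i\xi)/2}\times(\text{a function analytic at }y_+).
\end{equation}
A scalar mode is a non-zero ingoing solution that satisfies the Dirichlet condition $f=O(y^{1/2+\nu})$ at infinity. A gravitational mode is a non-zero pair of ingoing solutions $f_\pm$, for $s=\pm2$ and the same $(\omega,m,\lambda)$, such that
\begin{equation}\label{eq:bc}
f_+(0)=f_-(0),\qquad f_+'(0)=-f_-'(0).
\end{equation}
These are the conditions that keep the conformal boundary metric fixed \cite{DS}, in the form used in \cite{GH,Graf}. Our $f_-$ corresponds to the complex conjugate of the spin $-2$ variable of the last two papers.

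\subsection{The frequency spectrum}
Besides $m$, the long-lived modes carry an integer $j=l-m\geq0$ and a level $h$. Each level has a radial profile $U_h$, with norm $N_h=\int_0^\infty U_h^2\,dz$. For the scalar field, with $n=0,1,\dots$,
\[
h=\nu+\tfrac32+2n,\qquad U_h=(-1)^nn!\,z^{\nu+1/2}L_n^\nu(z^2)e^{-z^2/2},\qquad N_h=\tfrac12\,n!\,\Gamma(n+\nu+1).
\]
For gravitational perturbations
\[
h=1,2,3,\dots,\qquad U_h=2^{1-h}\mathsf H_{h-1}(z)e^{-z^2/2},\qquad N_h=2^{-h}\sqrt\pi\,(h-1)!\,.
\]
Here $L_n^\nu$ and $\mathsf H_n$ are the Laguerre and Hermite polynomials. Odd and even gravitational levels match the frequencies of the scalar and vector sectors of pure AdS. In both cases let
\begin{equation}
b_h=\frac{r_0}{2\sqrt\Xi\,N_h}\int_0^\infty z^3U_h^2\,dz .
\end{equation}

\begin{theorem}\label{thm:1}
Let $(r_+,a)$ range over a compact set of non-extremal Kerr-AdS black holes, and fix $j$ and $h$. For all sufficiently large $m$ there is a mode, scalar or gravitational, with
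\begin{align}
\Re\omega&=m+j+h-b_h\,m^{-1/2}+O(m^{-1}),\label{eq:re}\\
\Im\omega&=-\frac1{N_h}\left(\frac{16\,\Xi\,m}{r_0^2}\right)^{h-1/2}e^{-2\sigma m-\beta(j+h)}\,
\sinh\!\left[\frac{\pi(\Re\omega-m\Omega_H)}{\kappa}\right]\left(1+O(m^{-1/5})\right).\label{eq:im}
\end{align}
The errors are uniform on the compact set. Conversely, for any fixed $C$ and all sufficiently large $m$, every mode with $|\omega-m|\leq C$ and $|\lambda-m^2(1-a)^2|\leq Cm$ is one of these, with $j$ and $h$ bounded in terms of $C$.
\end{theorem}

The error in \eqref{eq:im} is a relative one even where the $\sinh$ vanishes. The rest of this section is the proof. We write $\omega=m+w$, with $w$ in a fixed complex disc centred at $0$. The letters $c$ and $C$ denote positive constants, uniform in $w$, $m$ and the black hole.

\subsection{The angular equation}
Use the identities $(1\pm au^2)^2=D+(1\pm a)^2u^2$ to complete the square in \eqref{eq:ang}. This gives
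\begin{gather*}
\cA=m^2(1-a)^2-2a(1-a)mw+\cA_0+\cB,\\
\cA_0=-\partial_uD\,\partial_u+\frac{[m\Xi u+s(1+a)(1-au^2)]^2}{D},\qquad
\cB=-\frac{2a^2\Xi\,mw\,u^2}{1-a^2u^2}+O(1),
\end{gather*}
where $\cB$ is a multiplication operator holomorphic in $w$.

The potential of $\cA_0$ has a single zero $u_0=O(1/m)$ and is at least $cm^2(u-u_0)^2$. For $|u|\leq1/2$ it equals $m^2\Xi^2(u-u_0)^2[1+O(u^2+m^{-2})]$. By the harmonic approximation for a non-degenerate well \cite{Simon}, the $j$-th eigenvalue of $\cA_0$ is $m\Xi(2j+1)+o(m)$. Cut-off Hermite functions of $\sqrt{m\Xi}\,(u-u_0)$ solve the eigenvalue equation up to a remainder of norm $O(1)$, so the error is in fact $O(1)$.

The lower bound on the potential also gives $\|(\cA_0+m)^{-1/2}\cB(\cA_0+m)^{-1/2}\|\leq C/m$. Hence the Neumann series for $(\cA_0+\cB-Z)^{-1}$ converges whenever $|Z|\leq Cm$ and the distance from $Z$ to the spectrum of $\cA_0$ exceeds a fixed constant. The ranks of the spectral projections are unchanged as $\cB$ is switched on. The eigenvalues of $\cA$ within $Cm$ of $m^2(1-a)^2$ are therefore simple, and are given by
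\begin{equation}\label{eq:lam}
\lambda_j(w)=m^2(1-a)^2+m\,[\Xi(2j+1)-2a(1-a)w]+O(1).
\end{equation}
They are holomorphic in $w$ and real for real $w$. From now on $\lambda=\lambda_j(w)$ and $\eta=w-j$.

\subsection{The near-horizon region}\label{sec:near}
By \eqref{eq:pyth} and \eqref{eq:lam}, for bounded $y$,
\begin{gather*}
V=m^2q^2+mV_1+O(|y|^{-2}),\qquad V_1=\tilde V_1-is(k_0p'-2k_0'p),\\
\tilde V_1=[\Xi(2j+1)-2a(1-a)w]\,p-2w(1+a^2y^2)k_0,\qquad \tilde V_1(0)=\Xi(1-2\eta).
\end{gather*}
Let $\phi=\int_0^yq\,dy/p$, and let $\chi$ be the primitive of $\tilde V_1/(2qp)$ that equals $(\frac12-\eta)\log(\sqrt{m\Xi}\,y)+O(y)$ for small $y$. Define the WKB functions
\begin{equation}\label{eq:wkb}
E_\pm=\left(\frac\Xi m\right)^{1/4}q^{-1/2}\left(\frac{k_0-iq}{k_0+iq}\right)^{\pm s/2}e^{\pm(m\phi+\chi)} .
\end{equation}
Differentiating with the help of \eqref{eq:pyth} shows that $E_\pm$ is proportional to $q^{-1/2}e^{\pm\Phi}$, where $\Phi_x=mq+V_1/(2q)$.

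Put $z=\sqrt{m\Xi}\,x$, and let $y_*$ be the point at which $z=z_*:=m^{1/10}$. Let $g$ be the solution of \eqref{eq:rad} with the same Cauchy data as $E_+$ at $y_*$. Let $\cM$ denote the continuation of solutions from $y_*$ once round $\cC$. We show in three steps that, at $y_*$,
\begin{equation}\label{eq:mono}
\cM^{\pm1}g=\mp i\Lambda E_-\,[1+O(m^{-1/5})],\qquad
(\cM^{\pm1}g)_x=\pm i\,mq\,\Lambda E_-\,[1+O(m^{-1/5})],
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda=(16\,\Xi\,m/r_0^2)^{1/2-\eta}\,e^{2\sigma m+\beta w}.
\end{equation}

\emph{Choice of the contour.} We need a shape of $\cC$ on which $\Re d\phi\geq c|d\phi|$. In the $r$-plane,
\[
d\phi=-\Xi\,\frac{\sqrt{r(r-r_0)}}{(r-r_+)\tilde\Delta}\,dr,\qquad
\tilde\Delta=r^3+r_+r^2+(1+a^2+r_+^2)r-\frac{a^2}{r_+}.
\]
The cubic $\tilde\Delta$ is positive at $r_+$ and has positive derivative for $r>0$. Put $r_1=r_0+1$ and take $0<\varepsilon\ll d\ll1$. The first half of $\cC$ is the polygonal path
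\[
+\infty\ \to\ r_1\ \to\ r_1-\varepsilon+i\varepsilon\ \to\ r_+-d+i\varepsilon\ \to\ r_+-d,
\]
and the second half is its mirror image traversed backwards. Let
\[
\vartheta=\tfrac12\arg r+\tfrac12\arg(r-r_0)-\arg(r-r_+)-\arg\tilde\Delta ,
\]
so that $\arg d\phi=\vartheta+\arg(-dr)$.

On the first segment $d\phi>0$, and on the second $\arg d\phi=-\pi/4+O(\varepsilon)$. On the fourth, $\vartheta=-\pi/2+O(\varepsilon/d)$, so $\arg d\phi=O(\varepsilon/d)$. On the third, $\arg d\phi=\vartheta$ and
\[
0<\arg r\leq\arg(r-r_+)\leq\arg(r-r_0)<\pi,\qquad 0<\arg\tilde\Delta\leq C\varepsilon,
\]
with $C$ independent of $d$. These inequalities give $\vartheta<\pi/2$. They also give
\[
\vartheta\geq-\tfrac12\arg(r-r_+)-C\varepsilon\geq-\tfrac\pi2+\tfrac12\arctan(\varepsilon/d)-C\varepsilon>-\tfrac\pi2
\]
once $d\leq1/(4C)$.

At $r_+-d$ the value of $q$ is imaginary, so by reflection the second half of the path has the same property. So has the clockwise contour. The numbers $d$, $\varepsilon$ and $c$ can be chosen uniformly on the compact set of black holes, whether or not $r_0=r_+$.

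\emph{The error bound.} Write $g=E_+(1+\zeta)$ along $\cC$, starting from $y_*$. Then $(E_+^2\zeta_x)_x=\rho E_+^2(1+\zeta)$ with zero initial data, where
\[
\rho=(V-m^2q^2-mV_1)-\frac{V_1^2}{4q^2}-q\left(\frac{V_1}{2q^2}\right)_x-q^{1/2}\big(q^{-1/2}\big)_{xx}=O(|y|^{-2}).
\]
Since $my_*^2\to\infty$, we have $\Re d\Phi\geq cm|q\,dx|$ between the two visits to $y_*$. The kernel of the resulting Volterra equation therefore satisfies
\[
\left|E_+(x')^2\int_{x'}^xE_+^{-2}\right|\leq\frac{C}{m|q(x')|},\qquad\text{while}\qquad
\int\frac{|\rho\,dx|}{m|q|}\leq\frac{C}{my_*^2}=O(m^{-1/5}).
\]
Iteration gives $\zeta=O(m^{-1/5})$. A single integration then gives $|\zeta_x|\leq C|q|\int|\rho/q||dx|=O(m^{4/5}|q|)$.

\emph{Continuation of $E_+$.} After an anticlockwise or a clockwise circuit, $q$ becomes $-q$ and $q^{-1/2}$ is multiplied by $-i$ or $+i$ respectively. The spin factor in \eqref{eq:wkb} is inverted, since $s/2$ is an integer. The phase $\phi$ becomes $2\sigma-\phi$. To follow $\chi$, note that
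\[
\frac{\tilde V_1}{2qp}=\frac{\frac12-\eta}{y\sqrt{1-y/y_0}}+w\,\frac{y\,[1+a^2y^2-(1+a)y/y_0]}{p\sqrt{1-y/y_0}},
\]
and that $\int_y^{y_0}dy/(y\sqrt{1-y/y_0})=\log(4y_0/y)+o(1)$ as $y\to0$. Hence $\chi$ becomes
\[
(1-2\eta)\log(4y_0\sqrt{m\Xi})+\beta w-\chi .
\]
Altogether $E_+$ returns as $\mp i\Lambda E_-$, which proves \eqref{eq:mono}.

\medskip
We can now identify the ingoing solution exactly. The only singular point inside $\cC$ is $y_+$ and $s$ is even, so the eigenvalues of $\cM$ are $e^{\pm\pi\xi}$. By \eqref{eq:mono}, $\cM$ is not a multiple of the identity, so its eigenspaces are lines. A non-zero solution of the form \eqref{eq:in} always exists by the Frobenius method, and it has eigenvalue $e^{\pi\xi}$. The ingoing solutions are therefore precisely this eigenline, also when the two eigenvalues coincide.

By the Cayley-Hamilton theorem, $\cM+\cM^{-1}=2\cosh\pi\xi$, and this line contains
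\begin{equation}\label{eq:split}
f_{\rm in}=\frac i\Lambda(\cM-e^{-\pi\xi})g=G+i\tau g,\qquad
G=\frac{i}{2\Lambda}(\cM-\cM^{-1})g,\qquad \tau=\frac{\sinh\pi\xi}{\Lambda}.
\end{equation}
Since $\pi\Re\xi=-\pi m\delta/\kappa+O(1)$, equation \eqref{eq:sigma0} gives
\begin{equation}\label{eq:tau}
|\tau|\leq Cm^Ce^{-2\sigma_0m}.
\end{equation}
By \eqref{eq:mono}, $G$ has the Cauchy data of $E_-$ at $y_*$, up to a relative error $O(m^{-1/5})$. As $E_+/E_-$ is at most $\exp(Cm^{1/5})$ there, $f_{\rm in}\neq0$.

Both $G$ and $g$ are holomorphic in $w$. Complex conjugation exchanges $s$ with $-s$ and $\cM$ with $\cM^{-1}$. Thus, for real $y$,
\begin{equation}\label{eq:real}
g_{-s}(y,\bar w)=\overline{g_s(y,w)},\qquad G_{-s}(y,\bar w)=\overline{G_s(y,w)} .
\end{equation}
The number $\tau$ is real for real $w$ and is the same for $\pm s$.

\subsection{The far region}
We have $y=x+O(x^3)$ and $V_1'(0)=-2is\,\Xi(1+a)$. On $0<z\leq z_*$ the radial equation therefore becomes
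\begin{gather}
f_{zz}=\left[z^2+1-2\eta+\frac{\nu^2-\frac14}{z^2}+\cE\right]f,\label{eq:far}\\
\cE=-\frac{r_0z^3+2is(1+a)z}{\sqrt{m\Xi}}+O\!\left(\frac{1+z^4}{m}\right).\notag
\end{gather}
For $\cE=0$ the decaying solution is given by Tricomi's function $\mathsf U$ \cite[Ch.~13]{DLMF}:
\[
U(z,\eta)=z^{\nu+1/2}e^{-z^2/2}\,\mathsf U\!\left(\tfrac{\nu+3/2-\eta}{2},1+\nu,z^2\right)=z^{\eta-1}e^{-z^2/2}\,[1+O(z^{-2})].
\]
The expansion may be differentiated, and $U(\cdot,h)=U_h$ at the levels.

At $z_*$ we have $m\phi=z^2/2+O(m^{-1/5})$, so the Cauchy data of $E_-$, and hence those of $G$, agree with those of $U$ to relative order $m^{-1/5}$. Fix $z_1\geq1$ so large that $|U|$ is comparable to $z^{\Re\eta-1}e^{-z^2/2}$ for $z\geq z_1$, and write $G=U(1+\zeta)$ on $[z_1,z_*]$. Then
\[
(U^2\zeta_z)_z=\cE U^2(1+\zeta),\qquad \zeta(z_*)=O(m^{-1/5}),\qquad \zeta_z(z_*)=O(m^{-1/5}z_*)=O(m^{-1/2}z_*^4).
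\]
For $z\leq z'$ the kernel obeys $|U(z')^2\int_z^{z'}U^{-2}|\leq C/z'$, and $\int_{z_1}^{z_*}|\cE|\,dz/z=O(m^{-1/5})$. Iteration gives $\zeta=O(m^{-1/5})$. Integrating the equation once from $z_*$ then gives $\zeta_z=O(m^{-1/2}z^4)$.

On the remaining bounded interval, $\cE=O(m^{-1/2})$ is a regular perturbation. With $\alpha=1+\zeta(z_1)$ we conclude that
\begin{equation}\label{eq:G}
G=\alpha\left[U+O\big(m^{-1/2}(1+z)^Ce^{-z^2/2}\big)\right],\qquad \alpha=1+O(m^{-1/5}),
\end{equation}
and similarly for $G_z$. This holds on $[1,z_*]$ for the scalar field and on $[0,z_*]$ in the gravitational case. On the same intervals Gronwall's inequality gives $|g|+|g_z|\leq\exp(Cm^{1/5})$. Finally, evaluating the Wronskian $W(f_1,f_2)=f_1f_{2,z}-f_{1,z}f_2$ at $z_*$ gives
\begin{equation}\label{eq:W}
W(G,g)=2+O(m^{-1/5}).
\end{equation}

\subsection{Matching}
For the scalar field, let $f_D\sim z^{1/2+\nu}$ be the Dirichlet solution of \eqref{eq:far}, and let $f_D^0$ be the one for $\cE=0$. The Volterra equation based at $z=0$ shows that they differ by $O(m^{-1/2})$ on $(0,1]$, as do their derivatives at $z=1$. The modes are the zeros of $W(f_D,f_{\rm in})$.

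In the gravitational case put $\langle f_+,f_-\rangle=(f_+f_-)_z|_{z=0}$. The conditions \eqref{eq:bc} have a non-trivial ingoing solution if and only if $\langle f_{{\rm in},+},f_{{\rm in},-}\rangle=0$.

By \eqref{eq:split}, the mode condition in either case is
\begin{equation}\label{eq:quant}
A+i\tau B-\tau^2B_2=0 .
\end{equation}
For the scalar field, $A=W(f_D,G)$, $B=W(f_D,g)$ and $B_2=0$. In the gravitational case,
\[
A=\langle G_+,G_-\rangle,\qquad B=\langle G_+,g_-\rangle+\langle g_+,G_-\rangle,\qquad B_2=\langle g_+,g_-\rangle .
\]
These functions are holomorphic in $w$, and by \eqref{eq:real} they are real for real $w$. Since $|B|+|B_2|\leq\exp(Cm^{1/5})$, the last two terms of \eqref{eq:quant} are $O(e^{-cm})$ by \eqref{eq:tau}.

By \eqref{eq:G}, $A$ equals $A_\infty(\eta)+O(m^{-1/2})$ times a holomorphic factor $1+O(m^{-1/5})$. The behaviour of $\mathsf U$ at the origin gives, in the scalar and gravitational cases respectively,
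\[
A_\infty=W(f_D^0,U)=-\frac{2\,\Gamma(1+\nu)}{\Gamma\big(\frac{\nu+3/2-\eta}2\big)},\qquad\qquad
A_\infty=2U(0)U_z(0)=-\frac{2^{2-\eta}\sqrt\pi}{\Gamma(1-\eta)} .
\]
The zeros of $A_\infty$ are simple and are exactly the levels $h$.

Enlarge the disc so that its boundary avoids the points $j+h$. By Rouch\'e's theorem, $A$ has one zero $w_0=j+h+O(m^{-1/2})$ for each level in the disc, and no others. This zero is real, as its conjugate is a zero too. Likewise \eqref{eq:quant} has exactly one solution $w=w_0+O(e^{-cm})$ for each level, and no others. Together with \eqref{eq:lam}, this proves the existence statement of the theorem and its converse.

\emph{The imaginary part.} Write $w=w_R+iw_I$ and take the imaginary part of \eqref{eq:quant}. The functions $A-\tau^2B_2$ and $\tau B$ are real on the axis, so Taylor's theorem and Cauchy's estimates give
\[
\Im(A-\tau^2B_2)(w)=w_I\,[A'(w_0)+O(e^{-cm})],\qquad \Re(\tau B)(w)=(\tau B)(w_R)+O(w_I^2).
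\]
Therefore
\begin{equation}\label{eq:wI}
w_I\,[A'(w_0)+O(e^{-cm})]=-\tau(w_R)\,[B(w_0)+O(e^{-cm})],
\end{equation}
where $A'(w_0)=A_\infty'(h)+O(m^{-1/5})$. The factor $\tau(w_R)$ appears exactly, and it remains to evaluate $B(w_0)$.

For the scalar field, $U_h=\alpha_0f_D^0$ with $\alpha_0=(-1)^n\Gamma(n+\nu+1)/\Gamma(\nu+1)$. At $w_0$, the solution $G$ is a multiple of $f_D$, with coefficient $\alpha_0+O(m^{-1/5})$. By \eqref{eq:W},
\[
B(w_0)=2/\alpha_0+O(m^{-1/5}),\qquad A_\infty'(h)=(-1)^nn!\,\Gamma(\nu+1)=2N_h/\alpha_0 .
\]

In the gravitational case, $A(w_0)=0$ means that $(G_-,G_{-,z})=\alpha_0\,(G_+,-G_{+,z})$ at $z=0$ for some $\alpha_0$. The profile $U_h$ has parity $(-1)^{h-1}$, so \eqref{eq:G} gives
\begin{equation}\label{eq:parity}
\alpha_0\,\alpha_+/\alpha_-=(-1)^{h-1}+O(m^{-1/2}),
\end{equation}
where $\alpha_\pm$ are the factors in \eqref{eq:G} for $s=\pm2$. Hence
\[
B(w_0)=\alpha_0^{-1}W(G_-,g_-)+\alpha_0W(G_+,g_+)=4(-1)^{h-1}+O(m^{-1/5}),
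\]
while $A_\infty'(h)=4(-1)^{h-1}N_h$.

In both cases \eqref{eq:wI} becomes $w_I=-\tau(w_R)N_h^{-1}[1+O(m^{-1/5})]$. Replacing $w_R$ by $j+h$ in \eqref{eq:Lambda} costs a relative error $O(m^{-1/2}\log m)$, and \eqref{eq:im} follows.

\emph{The real part.} At $w=w_0$,
\[
W(U_h,G)_z=[\cE-2(w_0-j-h)]\,U_hG .
\]
Divide by $\alpha$ and integrate over $(0,z_*)$, using \eqref{eq:G}. For the scalar field we use instead that $G$ is a multiple of $f_D$ on $(0,1]$. The boundary term at $z_*$ is smaller than any power of $m$.

For the scalar field the term at $0$ vanishes. In the gravitational case we add the identities for $s=\pm2$. The two terms at $0$ are each $O(m^{-1/2})$, and by \eqref{eq:parity} they cancel up to $O(m^{-1})$. The parts of $\cE$ proportional to $s$ cancel to the same order. Thus
\[
2(w_0-j-h)N_h=-\frac{r_0}{\sqrt{m\Xi}}\int_0^\infty z^3U_h^2\,dz+O(m^{-1}),
\]
which is \eqref{eq:re}. This completes the proof of Theorem \ref{thm:1}. \qed

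\section{Superradiance in Kerr-AdS and its time scale}\label{sec:rate}
\subsection{Growth rates and onset curves}
By \eqref{eq:im}, a mode of Theorem \ref{thm:1} grows if and only if $\Re\omega<m\Omega_H$. On a fixed black hole with $\delta>0$ this holds for all large $m$, and \eqref{eq:sigma0} gives
\begin{equation}\label{eq:fixed}
\Im\omega=\frac1{2N_h}\left(\frac{16\,\Xi\,m}{r_0^2}\right)^{h-1/2}e^{-(\beta+\pi/\kappa)(j+h)}\,e^{-2\sigma_0m}\left(1+O(m^{-1/5})\right).
\end{equation}
The exponent of the emission time in \cite{Kim} is therefore $2\sigma_0$. It depends on neither the spin nor the mass of the field. For the lowest gravitational mode, with $j=0$ and $h=1$, the right-hand side reduces to
\[
\frac4{r_0}\sqrt{\frac{\Xi m}\pi}\;e^{-\beta-\pi/\kappa}\,e^{-2\sigma_0m}\left(1+O(m^{-1/5})\right).
\]

The onset curves follow from \eqref{eq:re}. They lie at
\begin{equation}
\Omega_H=1+\frac{j+h}{m}-\frac{b_h}{m^{3/2}}+O(m^{-2}).
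\end{equation}
For the lowest gravitational mode one may put $b_1=r_+/(2\sqrt{\pi(1-r_+^4)})$ here. This gives the side from which, and the rate at which, these curves approach the bound. The approach itself was seen numerically in \cite{CDHLS} and proved in \cite{Graf}.

A check on the constants is provided by small black holes. As $r_+\to0$ at fixed $\Omega_H$, we have $r_0\sim r_+$, $\kappa\sim1/(2r_+)$, $\sigma=\log(4/r_+)+o(1)$ and $\beta=2\sigma+o(1)$. Formally taking this limit in \eqref{eq:im}, with $l=m+j$, gives
\[
\Im\omega\approx-\frac{\pi r_+^2}{2N_h}\,(\Re\omega-m\Omega_H)\,l^{\,h-1/2}\left(\frac{r_+}4\right)^{2l}.
\]
Stirling's formula shows that this is also the large-$l$ limit of the scalar rates of \cite{UYF,Chu}, including the numerical factor, for every mass and overtone. The two limits are taken in opposite orders, so this comparison is only a consistency check.

\subsection{The fastest mode near the Hawking-Reall bound}
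As $\delta$ decreases to $0$ the low modes are expected to become stable one after another, leaving only the slow modes of high $m$. Let $\gamma$ be the supremum of $\Im\omega$ over all modes, and let $h$ now denote the lowest level. Thus $h=\frac32+\sqrt{\frac94+\mu^2}$ for the scalar field and $h=1$ for gravitational perturbations. Define
\begin{equation}\label{eq:gstar}
\gamma_*=\delta^{3/2-h}\exp\left(-\frac{2\sigma h}{\delta}+\frac{2\sigma b_h}{\sqrt{h\delta}}\right).
\end{equation}

\begin{theorem}\label{thm:2}
Let $r_+$ range over a compact subset of $(0,1)$, and let $a-r_+^2>0$ be sufficiently small. For a scalar field with $\mu^2\geq0$,
\[
c\,\gamma_*\leq\gamma\leq C\,\gamma_* .
\]
For gravitational perturbations $\gamma\geq c\,\gamma_*$, and the upper bound holds among the modes of Theorem \ref{thm:1} whose $j$ and level are below any fixed bound.
\end{theorem}

Since $a-r_+^2$ is comparable to $\delta$, evaluating $\sigma$ and $b_h$ at $a=r_+^2$ changes \eqref{eq:gstar} only by a bounded factor. One may therefore take
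\[
\sigma=(1-r_+^4)\int_{r_+}^\infty\frac{\sqrt{r(r-r_+)}}{\Delta_r}\,dr,\qquad
b_h=\frac{r_+\,\Gamma(h+1)}{2\sqrt{1-r_+^4}\;\Gamma(h-\frac12)} .
\]
We first compare the modes of Theorem \ref{thm:1} with one another, and then show that no other scalar mode grows faster.

\emph{The long-lived modes.} Consider $j=0$ and the lowest level. By \eqref{eq:re}, growth requires $m\geq h/(2\delta)$. In that range the function $m\delta-h+b_hm^{-1/2}$ has derivative $\delta[1+O(\sqrt\delta)]$, and it is $O(\delta)$ at
\[
m_\delta=\frac h\delta-\frac{b_h}{\sqrt{h\delta}} .
\]
Hence
\[
m\Omega_H-\Re\omega=\delta\left[(m-m_\delta)\big(1+O(\sqrt\delta)\big)+O(1)\right],
\]
and growing modes have $m\geq m_\delta-C$. For them \eqref{eq:im} gives
\[
\Im\omega\leq C\delta^{3/2-h}e^{-2\sigma m_\delta}\,(1+|m-m_\delta|)^{C}e^{-(2\sigma-C\delta)(m-m_\delta)}\leq C\gamma_* .
\]
If $m-m_\delta$ is a sufficiently large constant, up to rounding, the same formula gives $\Im\omega\geq c\gamma_*$. For any other choice of $j$ and level, growth requires $m\delta\geq h+\frac12$, and then $\Im\omega\leq Cm^Ce^{-(2\sigma-C\delta)m}=o(\gamma_*)$. This proves the lower bounds and the gravitational statement.

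\emph{Location of the growing scalar modes.} Take any scalar mode with $\Im\omega>0$. By the symmetry $(\omega,m)\to(-\bar\omega,-m)$ we may assume $m\geq0$. We use a quadratic form in the frequency, in the manner of \cite{DI}.

Keep $f$ and the normalised $S$ fixed. For a trial frequency $\varpi$, let $\lambda[\varpi]$ be the expectation value of $\cA(\varpi)$ in the state $S$, so that $\lambda[\omega]=\lambda$. Define
\[
V[\varpi]=p\,(\lambda[\varpi]+v)-k(\varpi)^2,\qquad Q(\varpi)=\int_0^\infty\big(|f_x|^2+V[\varpi]\,|f|^2\big)\,dx .
\]
As $\Im\omega>0$, the function $f$ decays exponentially at the horizon, and integration by parts gives $Q(\omega)=0$. Now $Q$ is a quadratic polynomial with real coefficients. Its leading coefficient is at most $-\Xi\|f\|^2$, because $(1+a^2y^2)^2-a^2p\geq\Xi$. Its roots are $\omega$ and $\bar\omega$, so
\begin{equation}\label{eq:pencil}
\Xi\,|\varpi-\omega|^2\,\|f\|^2\leq-Q(\varpi)\qquad\text{for all real }\varpi .
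\end{equation}

Two lower bounds will be needed. First, $M-a^2y_+=r_+(1+a^2)/2>0$ at $\delta=0$, so $\mu^2\geq0$ implies $v\geq2r_+^2$ outside the horizon for small $\delta$. Second, $-H=(m-a\varpi)+au^2(\varpi-am)$ and $D\leq1$, so $\lambda[\varpi]\geq(m-a\varpi)^2$ for $m\leq\varpi\leq m\Omega_H$.

Choose $\varpi=m$. By \eqref{eq:pyth}, $V[m]\geq m^2q^2\geq-Cm^2\delta^2$, and \eqref{eq:pencil} gives $|\omega-m|\leq Cm\delta$. In particular $m\neq0$.

Next choose $\varpi=m\Omega_H$, for which $k=m(\Omega_H-a)(1-y^2/y_+^2)$. The ratio $k^2/(m^2p)$ is a smooth function of $y/y_+\in[0,1]$ and of $(r_+,a)$. At $\delta=0$ it equals $(1-a)^2-P$, where $P=q^2/p$ is continuous, and positive on $(0,y_+]$. Regarding $P$ as a function of $y/y_+$ and $r_+$, we obtain
\begin{equation}\label{eq:VOm}
\frac{V[m\Omega_H]}{p}=\lambda[m\Omega_H]-m^2(1-a)^2+v+m^2\big(P+O(\delta)\big).
\end{equation}
By \eqref{eq:pencil}, this must be negative somewhere. Since $\lambda[m\Omega_H]\geq m^2[(1-a)^2-C\delta]$, it follows that $m^2\delta\geq c$ and $\lambda[m\Omega_H]=m^2[(1-a)^2+O(\delta)]$. Moreover $|\lambda-\lambda[m\Omega_H]|\leq Cm|\omega-m\Omega_H|$. Every growing mode therefore satisfies
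\begin{equation}\label{eq:loc}
m\geq c\,\delta^{-1/2},\qquad|\omega-m|\leq Cm\delta,\qquad|\lambda-m^2(1-a)^2|\leq Cm^2\delta .
\end{equation}
For any fixed $X$ and sufficiently small $\delta$, the growing modes with $m\delta\leq X$ are thus among those of Theorem \ref{thm:1}, which have been dealt with.

\emph{The remaining scalar modes.} Let $\varrho$ be the fraction of $\|f\|^2$ that lies in $y<y_+/2$. By \eqref{eq:VOm}, for small $\delta$ the potential $V[m\Omega_H]$ is non-negative on $y\geq y_+/2$, and it is at least $-Cm^2$ everywhere. So \eqref{eq:pencil} gives
\begin{equation}\label{eq:a}
(\Im\omega)^2\leq Cm^2\varrho .
\end{equation}

On the other hand, $(\Im\bar ff_x)_x=\Im V\,|f|^2$, where
\[
\Im V=\Im\omega\,\Big[p\,\partial_\varpi\lambda[\varpi]-2(1+a^2y^2)\,k(\varpi)\Big]_{\varpi=\Re\omega}.
\]
By \eqref{eq:loc}, $H(\Re\omega)<0$, so that $\partial_\varpi\lambda\leq0$ there. Also $k(\Re\omega)=m[k_0+O(\delta)]\geq cm$ for $y\leq y_+/2$. Integrating from $y=0$ gives
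\[
c\,m\,\varrho\,\|f\|^2\,\Im\omega\leq|ff_x|\quad\text{at }y=y_+/2 .
\]

On $y_+/4\leq y\leq3y_+/4$, the bounds \eqref{eq:loc} give $\Re V\geq cm^2$ and $|V|\leq Cm^2$. Hence $(|f|^2)_{xx}\geq2cm^2|f|^2$ on this interval. Comparison with a hyperbolic cosine shows that $|f|^2\leq Ce^{-cm}\|f\|^2$ on a fixed neighbourhood of $y_+/2$. By the equation, a bound of the same form holds for $|f_x|^2$. Thus $\varrho\,\Im\omega\leq Ce^{-cm}$.

Combining this with \eqref{eq:a} gives $(\Im\omega)^3\leq Cm^2e^{-cm}$. Every growing mode therefore obeys $\Im\omega\leq Ce^{-c_1m}$, with $C$ and $c_1>0$ independent of $X$. Choose $X$ so that $c_1X\geq2\sigma h+1$. The modes with $m\delta\geq X$ then have $\Im\omega=o(\gamma_*)$, which completes the proof of Theorem \ref{thm:2}. \qed

\section{Conclusion}
We have determined the growth and decay rates of the long-lived gravitational and scalar modes of non-extremal Kerr-AdS black holes of any size. Each rate is the product of an exact superradiant factor, $\sinh[\pi(m\Omega_H-\Re\omega)/\kappa]$, and a tunnelling factor whose exponent is smooth across the Hawking-Reall bound. For scalar fields with $\mu^2\geq0$, the growth rate of the instability has been found up to a constant factor near the bound. It vanishes there faster than any power of $\Omega_HL-1$.

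These results are linear, and in the gravitational case they concern the Teukolsky equations with the conditions \eqref{eq:bc}. We have not proved that the modes of Theorem \ref{thm:1} include the fastest gravitational one, because the quadratic form argument of section \ref{sec:rate} needs a radial equation with real coefficients.

The endpoint of the non-linear evolution also remains open, but the rates suggest how quickly it could be approached. Suppose that the black hole spins down slowly through the Kerr-AdS family, at a pace set by the fastest linear mode. Inverting \eqref{eq:gstar} then gives, at late times $t$,
\[
\Omega_HL-1\approx\frac{2\sigma h}{\log(t/L)},\qquad m\approx\frac{\log(t/L)}{2\sigma}.
\]
This last step is heuristic, since it neglects the interactions between modes. If it is correct, the cascade to small scales described in \cite{Gan,NSW} and the approach to the grey galaxy of \cite{Kim} are logarithmically slow, with a coefficient given by the integral \eqref{eq:sigma}.

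\begin{thebibliography}{99}
\bibitem{HR} S. W. Hawking and H. S. Reall, Charged and rotating AdS black holes and their CFT duals, Phys. Rev. D 61 (2000) 024014.
\bibitem{GHIW} S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, Superradiant instabilities of asymptotically anti-de Sitter black holes, Class. Quantum Grav. 33 (2016) 125022.
\bibitem{Gan} B. Ganchev, Superradiant instability in AdS, arXiv:1608.01798.
\bibitem{DSW} \'O. J. C. Dias, J. E. Santos and B. Way, Black holes with a single Killing vector field: black resonators, JHEP 12 (2015) 171.
\bibitem{NSW} B. E. Niehoff, J. E. Santos and B. Way, Towards a violation of cosmic censorship, Class. Quantum Grav. 33 (2016) 185012.
\bibitem{CL} P. M. Chesler and D. A. Lowe, Nonlinear evolution of the AdS$_4$ superradiant instability, Phys. Rev. Lett. 122 (2019) 181101.
\bibitem{Ch} P. M. Chesler, Hairy black resonators and the AdS$_4$ superradiant instability, Phys. Rev. D 105 (2022) 024026.
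\bibitem{Kim} S. Kim, S. Kundu, E. Lee, J. Lee, S. Minwalla and C. Patel, `Grey Galaxies' as an endpoint of the Kerr-AdS superradiant instability, JHEP 11 (2023) 024.
\bibitem{CD} V. Cardoso and \'O. J. C. Dias, Small Kerr-anti-de Sitter black holes are unstable, Phys. Rev. D 70 (2004) 084011.
\bibitem{UYF} N. Uchikata, S. Yoshida and T. Futamase, Scalar perturbations of Kerr-AdS black holes, Phys. Rev. D 80 (2009) 084020.
\bibitem{CDHLS} V. Cardoso, \'O. J. C. Dias, G. S. Hartnett, L. Lehner and J. E. Santos, Holographic thermalization, quasinormal modes and superradiance in Kerr-AdS, JHEP 04 (2014) 183.
\bibitem{Chu} X. Chu, Y. Chu, S. Bao and H. Zhang, Next-to-leading order corrections to scalar perturbations of Kerr-anti-de Sitter black holes, arXiv:2411.09980.
\bibitem{Dold} D. Dold, Unstable mode solutions to the Klein-Gordon equation in Kerr-anti-de Sitter spacetimes, Commun. Math. Phys. 350 (2017) 639.
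\bibitem{GH} O. Graf and G. Holzegel, Mode stability results for the Teukolsky equations on Kerr-anti-de Sitter spacetimes, arXiv:2205.02801.
\bibitem{Graf} O. Graf, Stationary gravitational modes on Kerr-anti-de Sitter spacetimes, arXiv:2506.18524.
\bibitem{FL} G. Festuccia and H. Liu, A Bohr-Sommerfeld quantization formula for quasinormal frequencies of AdS black holes, arXiv:0811.1033.
\bibitem{BCP} E. Berti, V. Cardoso and P. Pani, Breit-Wigner resonances and the quasinormal modes of anti-de Sitter black holes, arXiv:0903.5311.
\bibitem{Gannot1} O. Gannot, Quasinormal modes for Schwarzschild-AdS black holes: exponential convergence to the real axis, arXiv:1212.1907.
\bibitem{HS} G. Holzegel and J. Smulevici, Quasimodes and a lower bound on the uniform energy decay rate for Kerr-AdS spacetimes, arXiv:1303.5944.
\bibitem{Gannot2} O. Gannot, Existence of quasinormal modes for Kerr-AdS black holes, arXiv:1602.08147.
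\bibitem{MN} L. Motl and A. Neitzke, Asymptotic black hole quasinormal frequencies, Adv. Theor. Math. Phys. 7 (2003) 307.
\bibitem{Castro} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Black hole scattering from monodromy, Class. Quantum Grav. 30 (2013) 165005.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974, Ch.~6.
\bibitem{DS} \'O. J. C. Dias and J. E. Santos, Boundary conditions for Kerr-AdS perturbations, JHEP 10 (2013) 156.
\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues I, Ann. Inst. H. Poincar\'e A 38 (1983) 295.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{DI} S. L. Detweiler and J. R. Ipser, Stability of scalar perturbations of a Kerr-metric black hole, Astrophys. J. 185 (1973) 675.
\end{thebibliography}
\end{document}
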